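# Fractal Measures of Overcontact Binaries without Chaos: An Exact Law for the Correlation Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The light curves of Kepler overcontact binaries have a correlation dimension $D_2$ that typically saturates near 3, and many have significant main peak bicoherence. Both have been read as signs of low dimensional chaos, and both vary with the fill-out factor. We derive these quantifiers for a binary with no nonlinear dynamics: a periodic light curve, linear Gaussian starspots with Hurst exponent $H$, and photon noise. We prove a limit law, with an explicit constant, for the rank-transformed and discretely sampled correlation sum. Its slope saturates at $1+1/H$, in place of the classical coloured noise value $1/H$. Random walk spots therefore give $D_2=3$, close to the reported medians of 3.29 and 3.12. The plateau survives every Theiler window that is short compared with the spot diffusion time. For generic light curves, the significant bicoherence fraction of the same stars tends to one. We also prove that noise raises the slope and lowers the bicoherence, which are the two trends reported with fill-out factor. The results are analytical, and we do not reanalyse the Kepler data.

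## 1. Introduction

Space photometry has made it possible to reconstruct the phase space of a variable star from its light curve. The dimension of the reconstructed set is usually taken to count the star's active degrees of freedom. This reading is justified only if ordinary stellar variability cannot produce the same number.

Overcontact binaries are pairs of stars inside a common envelope, whose depth is measured by the fill-out factor $ff$. Their light curves are dominated by the orbit but change from cycle to cycle. Tran et al. [1] found random walk like or quasi-periodic eclipse timing variations in about 390 short period Kepler binaries, and attributed them to starspots.

George, Misra and Ambika [2] studied 463 overcontact binaries with the correlation dimension, the multifractal spectrum and the bicoherence. They concluded that most show low dimensional chaos. They also found that $D_2$ rises with $ff$, while the significant bicoherence fraction (SBF) falls. They left open whether these trends come from noise or from a change in the dynamics. Later work classified close binaries by recurrence measures [3,4]. To our knowledge, the observed value of $D_2$ has not been derived from any model.

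Osborne and Provenzale [5] found that noise with spectrum $f^{-(2H+1)}$ has apparent dimension $1/H$. Theiler [6,7] and Provenzale et al. [8] traced this to pairs of points that are close in time. That law gives 2 for a random walk and does not cover a signal dominated by an orbit. In [2], coloured noise was excluded by comparison with surrogates. Those surrogates represent a stationary null hypothesis, however, and periodic or nonstationary signals can be rejected without being chaotic [9,10].

In this study we compute the quantifiers for a spotted binary. The mechanism is that of [5–8], and the exponent $1+1/H$ is the dimension of the product of a circle and a fractional Brownian path. What is new is a proved limit law for this periodic setting, including the cadence, rank transform, noise and Theiler window (Section 2). We then treat the bicoherence (Section 3) and the effect of noise on both quantifiers (Section 4).

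## 2. Embedding and Fractal Measures

We measure time in orbital periods and write $\theta_n=t_n \bmod 1$. The flux is sampled without gaps at $t_n=n\Delta$:

$$I_n=m(t_n)+u(t_n)\cdot a(t_n)+\sigma\xi_n .\tag{1}$$

Here $m$ is the unspotted light curve, assumed 1-periodic and $C^1$ with finitely many critical points. The components of $u=(u_1,\dots,u_k)$ are the light curves of $k$ surface patterns, also 1-periodic and $C^1$. The $\xi_n$ are independent standard normal variables, independent of $a$.

Let $T=N\Delta$ be the length of the record and let $0<H<1$. The amplitudes $a_j$ are independent copies of one of two centred Gaussian processes.

* **Wandering spots.** These are fractional Brownian motions with $\mathbb E\,a_j(t)^2=s^2t^{2H}$. We put $\varepsilon=sT^H$.
* **Spots of finite lifetime.** These are stationary, with covariance $\varepsilon^2\exp(-s^2|h|^{2H}/2\varepsilon^2)$.

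For $H=1/2$ they are the random walk and the damped random walk. Put $V(h)=\mathbb E(a_j(t+h)-a_j(t))^2$ and $v(h)=\min(sh^H,\varepsilon)$. For $0\le t<t+h\le 2T$, both satisfy

$$V(h)\le\min(s^2h^{2H},4\varepsilon^2),\qquad \operatorname{Var}\big(a_j(t+h)\mid a_j(t)\big)\ge c\,v(h)^2.\tag{2}$$

In the stationary case this is a direct calculation. In the other case, the correlation of $a_j(t)$ with the following increment is a continuous function of $h/t$. It never equals $\pm1$ and tends to zero at $0$ and $\infty$, which gives the second bound. Throughout, $c$ and $C$ denote positive constants independent of the small radius $r$ below.

We embed as in [2,11]. Fix a delay $\tau=d\Delta$, and let $G_N$ be the empirical distribution function of the fluxes. For $1\le n\le N$ put

$$X_n=(I_n,I_{n+d},\dots,I_{n+(M-1)d}),\qquad Y_n=G_N(X_n),$$

with $G_N$ applied to each coordinate. Thus $Y_n$ is the delay vector of the uniform deviate. The algorithm of [11] discards centres near the edge of the unit cube. We do this with a fixed margin $0<\beta<1/(2M)$, calling $n$ a centre if $Y_n\in[\beta,1-\beta]^M$. With $N_c$ centres and a Theiler window $W\ge0$, the correlation sum is

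$$C_M(r)=\frac{\#\{(n,n'):\ n\text{ a centre},\ |t_n-t_{n'}|>W,\ \|Y_n-Y_{n'}\|_\infty\le r\}}{N_cN}.\tag{3}$$

For fixed $\lambda>1$, its local slope is $D_\lambda(r)=\ln[C_M(\lambda r)/C_M(r)]/\ln\lambda$.

### 2.1 Correlation Dimension

Let $\gamma(\theta)=(m(\theta+i\tau))_{i=0}^{M-1}$, and let $U(\theta)$ be the $M\times k$ matrix with rows $u(\theta+i\tau)$. We make two assumptions.

**(E) Embedding.** For some integer $M_0>1+1/H$, the curve $\gamma$ in dimension $M_0$ is injective on the circle with $\gamma'\ne0$, and $U(\theta)$ has rank $M_0$ for all $\theta$. The cadence $\Delta$ is irrational, and its continued fraction denominators satisfy $\ln q_{j+1}/\ln q_j\to1$.

The condition on $\Delta$ holds for almost every cadence [12]. For an example of the rest, let $u$ consist of the sines and cosines of the first $J$ harmonics. Let $m$ be a trigonometric polynomial of degree at most $J$ with nonzero first harmonic. In dimension $2J$, and in the complex basis, $U(\theta)$ is a Vandermonde matrix with distinct nodes $e^{2\pi ij\tau}$, $0<|j|\le J$, times an invertible diagonal matrix. The same Vandermonde matrix maps the harmonics of $m$ to $\gamma$, up to a constant. Hence (E) holds with $M_0=2J$ if $H>1/(2J-1)$. Two harmonics suffice for a random walk.

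The natural time scale is the **spot diffusion time**

$$\ell=(r/s)^{1/H},$$

in which the spots change the flux by about $r$.

**(R) Scaling region.** We let $r\to0$, allowing $T,s,\varepsilon,\sigma,W$ to vary and keeping everything else fixed. For some $\kappa>0$,

$$\varepsilon\le r^\kappa,\qquad \ell\ge r^{-1-\kappa},\qquad T\le r^{-1/\kappa},$$

$$\frac{\ell}{T}\to0,\qquad \frac T\ell\Big(\frac r\varepsilon\Big)^{M_0-1}\to0,\qquad \frac\sigma r\to\eta<\infty,\qquad \frac W\ell\to w<\infty .$$

For wandering spots the conditions on $\ell$ amount to $s^{1/(1+H)}\ll r\ll\varepsilon$, with an arbitrarily small power to spare at the lower end. The region thus runs from where each centre has few neighbours up to the spot amplitude. For example, $H=1/2$ and $s=T^{-3/4}$ allow $r=T^{-p}$ for every $1/4<p<1/2$.

Let $G$ be the distribution function of $m(\theta)$ for uniform $\theta$. At regular values in the range of $m$, its density is

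$$g(I)=\sum_{m(\theta)=I}\frac1{|m'(\theta)|}\ge c.$$

Let $\Theta$ be the set of phases at which all $G(m(\theta+i\tau))$ lie in $[\beta,1-\beta]$. Its measure is at least $1-2M\beta>0$. Call $\theta$ *exceptional* if some $m(\theta+i\tau)$ is a critical value or has $G$-value $\beta$ or $1-\beta$. There are finitely many such phases. For the others, define the box

$$\mathcal K_\theta=\{z\in\mathbb R^M:\ g(m(\theta+i\tau))\,|z_i|\le1\text{ for all }i\}.$$

With independent standard normal vectors $\zeta\in\mathbb R^k$ and $\xi\in\mathbb R^M$, put

$$\psi_\theta(\eta,w)=\int_{|x|>w}\int_{\mathbb R}\mathbb P\big(y\gamma'(\theta)+|x|^HU(\theta)\zeta+\sqrt2\,\eta\xi\in\mathcal K_\theta\big)\,dy\,dx.\tag{4}$$

Let $\psi$ be the mean of $\psi_\theta$ over $\Theta$.

**Theorem 1.** *Under (E) and (R), for every $M\ge M_0$,*

$$\frac{T\,s^{1/H}}{r^{1+1/H}}\;C_M(r)\longrightarrow\psi(\eta,w)\in(0,\infty)\tag{5}$$

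*in probability. Consequently*

$$D_\lambda(r)\longrightarrow 1+\frac1H+\frac{1}{\ln\lambda}\ln\frac{\psi(\eta/\lambda,\;w\lambda^{-1/H})}{\psi(\eta,w)} .\tag{6}$$

*In particular, if $\sigma=o(r)$ and $W=o(\ell)$, the slope tends to $1+1/H$ for every $M\ge M_0$.*

By the example above, every value greater than 2 occurs as such a plateau.

**Proof.** We first check the constant. It is positive because $\mathcal K_\theta$ is a neighbourhood of the origin. To bound it, keep only the first $M_0$ coordinates. The boxes are uniformly bounded and $|\gamma'|\ge c$, so the admissible $y$ form an interval of bounded length. This interval is empty unless the Gaussian vector, projected orthogonally to $\gamma'$, lies in a fixed ball. The projection has dimension $M_0-1$ and covariance at least $c|x|^{2H}$ times the identity. The inner integral in (4) is therefore at most

$$C\min\big(1,|x|^{-H(M_0-1)}\big),\tag{7}$$

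which is integrable by (E).

Put $\rho=r\ell/\Delta$, which tends to infinity. We show that the numerator of (3), divided by $N\rho$, tends to $|\Theta|\psi$, and that $N_c/N\to|\Theta|$. Since $\rho/N=r^{1+1/H}/(Ts^{1/H})$, this gives (5). Applying (5) at $r$ and $\lambda r$ then gives (6).

*Step 1: phases and spots.* By (E), choose a continued fraction denominator $q$ with $r^{-1-\kappa/3}\le q\le r^{-1-\kappa/2}$. Since $|\Delta-p/q|<q^{-2}$ for some $p$ coprime to $q$, any $q$ consecutive phases lie within $1/q$ of the respective points of a grid of spacing $1/q$. Hence

$$\text{an arc of length }x\text{ contains }qx+O(1)\text{ of any }q\text{ consecutive phases}.\tag{8}$$

Note that $qr\to\infty$ and $q/\ell\le r^{\kappa/2}$.

By (2), Dudley's bound and Gaussian concentration [13], the oscillation of $a$ on an interval of length $h$ has mean $O(sh^H)$ and Gaussian tails on that scale. By a union bound, with probability tending to one, its oscillation on all intervals of length $(q+Md)\Delta$ in $[0,2T]$ is at most

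$$Cr(q/\ell)^H\sqrt{\ln(1/r)}=o(r).$$

Likewise $\sup|a|\le C\varepsilon\sqrt{\ln(1/r)}+o(r)$. So there are $\omega\to0$ and an event $\mathcal A$, depending only on $a$ and of probability tending to one, on which $\sup|a|\le\omega$ and these oscillations are at most $\omega r$. Also $\max_n|\sigma\xi_n|\to0$ in probability.

On $\mathcal A$,

$$X_n=\Phi(\theta_n,a(t_n))+\sigma\Xi_n+O(\omega r),\qquad \Phi(\theta,a)=\gamma(\theta)+U(\theta)a,\tag{9}$$

where $\Xi_n$ is the delay vector of the noise.

*Step 2: the rank transform.* Let $E$ be a compact interval in the interior of the range of $m$. Let $E'\subset E$ be a compact set of regular values, and let $K>0$. We claim that, with probability tending to one:

(a) $G_N-G\to0$ uniformly.

(b) Every interval of length $K_0r$ meeting $E$ contains more than $2rN$ fluxes, where $K_0$ depends only on $m$.

(c) $G_N(I+x)-G_N(I)=g(I)x+o(r)$, uniformly for $I\in E'$ and $|x|\le Kr$.

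Part (a) holds because the phases are equidistributed and $\max_n|I_n-m(t_n)|\to0$.

For (b) and (c), condition on a path $a$ in $\mathcal A$. In a block of $q$ samples, the noise-free flux is $\tilde m(\theta_n)+O(\omega r)$, where $\|\tilde m-m\|_{C^1}=O(\omega)$. Take an interval of length $x=O(r)$ within $o(1)$ of $E$. Its preimage under $\tilde m$ contains an arc of length $cx$, because $\tilde m$ is Lipschitz and crosses the interval. If the interval is within $o(1)$ of $I\in E'$, its preimage consists of boundedly many arcs of total length $g(I)x+o(r)$.

By (8), the block contributes at least $q(cx-o(r))$ points in the first case, and $q(g(I)x+o(r))$ in the second. Sum over blocks; the last, incomplete one is negligible because $q/N\to0$. Noise shifts the interval by less than $\sqrt r$, except with probability $o(r)$. So the same estimates, with $N$ for $q$, hold for the conditional means of the noisy counts.

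These counts are sums of independent Bernoulli variables, and $Nr\ge cr^{-\kappa}$. Chernoff's inequality and a union bound give (b) and (c) for intervals with endpoints on a grid of mesh $r/\ln(1/r)$. Monotonicity of $G_N$ extends them to all intervals.

Part (a) gives $N_c/N\to|\Theta|$. Take $E\supset G^{-1}([\beta/2,1-\beta/2])$. By (a) and (b), every pair counted in (3) satisfies $\|X_n-X_{n'}\|_\infty\le K_0r$. Call a pair with this property *close*.

*Step 3: distant times.* In this step we use only the first $M_0$ coordinates. Consider times $t$ and $t'=t+h$, with phases $\theta,\theta'$ and phase difference $\delta\in[-\frac12,\frac12]$. Write $A=a(t)$ and $A'=a(t')$, and let $e$ be the difference of the two vectors $\Xi$. By (9), a close pair on $\mathcal A$ satisfies

$$|\Phi(\theta',A')-\Phi(\theta,A)|\le Cr(1+|e|).\tag{10}$$

By (E), $|\Phi(\theta',A)-\Phi(\theta,A)|\ge c|\delta|$ when $|A|\le\omega$. Therefore

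$$|\delta|\le C\big(r(1+|e|)+|A'-A|\big).\tag{11}$$

Let $h\ge\ell$. Condition (R) implies $r/\varepsilon\to0$, so $v=v(h)\ge r$. By (2), we can write

$$A'-A=\mu+v_1\zeta,$$

where $\mu$ is linear in $A$, $\mathbb E|\mu|^2\le Cv^2$ and $cv\le v_1\le Cv$, and $\zeta$ is standard normal and independent of $(A,e)$.

Put $Q=1+|e|+|\mu|/v+|\zeta|$. Then (11) implies $1\le CQ^2/(1+\delta^2/v^2)$. Given $(A,e)$, condition (10) confines $U(\theta')\zeta$ to a ball of radius $C(1+|e|)r/v$. The rank condition in (E) shows that the law of $U(\theta')\zeta$, even when weighted by $1+|\zeta|^2$, has a uniformly bounded density. Integrating over $\zeta$, and then over $(A,e)$, gives

$$\mathbb P(\mathcal A,\ \text{close})\le \frac{C\,(r/v)^{M_0}}{1+\delta^2/v^2}.$$

Over $q$ consecutive lags, $v$ changes by at most a factor 2. By (8), the sum of $(1+\delta^2/v^2)^{-1}$ over these lags is at most $Cqv$. Now $r/v(h)=\max((\ell/h)^H,r/\varepsilon)$. For $L\ge2$, the expected number of close pairs on $\mathcal A$ with lag above $L\ell$, divided by $N\rho$, is thus at most

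$$\frac C\ell\int_{L\ell/2}^{2T}\Big(\frac r{v(h)}\Big)^{M_0-1}dh\le C\Big[L^{1-H(M_0-1)}+\frac T\ell\Big(\frac r\varepsilon\Big)^{M_0-1}\Big].\tag{12}$$

This vanishes when $r\to0$ and then $L\to\infty$.

For lags at most $L\ell$, (11) and Chebyshev's inequality bound the same probability by $C_Lr^2/\delta^2$. By (8), the pairs with $|\delta|>Br$ then contribute at most $C_L/B$ after division by $N\rho$.

It remains to count pairs with $|t_{n'}-t_n|\le L\ell$ and $|\delta|\le Br$, for fixed $L$ and $B$. We call these *admissible*. Each $n$ belongs to $O(LB\rho)$ of them.

*Step 4: linearization.* Return to all $M$ coordinates. We have

$$\Phi(\theta',A')-\Phi(\theta,A)=\gamma(\theta')-\gamma(\theta)+U(\theta)(A'-A)+(U(\theta')-U(\theta))A'.$$

So on $\mathcal A$, uniformly over admissible pairs, $(X_{n'}-X_n)/r=Z_{nn'}+o(1)$, where

$$Z_{nn'}=\frac\delta r\gamma'(\theta_n)+U(\theta_n)\frac{a(t_{n'})-a(t_n)}r+\frac\sigma r(\Xi_{n'}-\Xi_n).$$

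Fix a small $\alpha>0$, and discard those $n$ whose phase is within $\alpha$ of an exceptional phase. This changes the normalized count by $O(\alpha LB)$. For the remaining $n$, Step 2 shows that $n$ is a centre exactly when $\theta_n\in\Theta$. For these centres it also gives

$$Z_{nn'}\in(1-\alpha)\mathcal K_{\theta_n}\ \Longrightarrow\ \|Y_n-Y_{n'}\|_\infty\le r\ \Longrightarrow\ Z_{nn'}\in(1+\alpha)\mathcal K_{\theta_n}.\tag{13}$$

*Step 5: averaging.* Let $\phi(\theta,x,y,z)$ be bounded and Lipschitz, and vanish for large $|x|+|y|$. We claim that

$$\frac1{N\rho}\sum_{n,n'}\phi\Big(\theta_n,\frac{t_{n'}-t_n}\ell,\frac\delta r,Z_{nn'}\Big)\longrightarrow\iiint\mathbb E\,\phi\big(\theta,x,y,\;y\gamma'+|x|^HU\zeta+\sqrt2\eta\xi\big)\,d\theta\,dx\,dy\tag{14}$$

in mean square.

Pairs with $|n-n'|\le Md$ are negligible because $\rho\to\infty$. Indices near the ends of the record are negligible because $\ell/T\to0$. For the remaining pairs, the covariance of $Z_{nn'}$ converges to that in (14), since $V(\ell x)/r^2\to|x|^{2H}$ locally uniformly. By (8), the points $((t_{n'}-t_n)/\ell,\delta/r)$, each given weight $1/\rho$, converge to Lebesgue measure on the plane. The $\theta_n$ are equidistributed. This proves convergence of the mean.

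For the variance, divide the record into stretches of duration $S\ell$, with $S$ fixed. Within a stretch, only a vanishing fraction of pairs of terms share a noise variable. For the other pairs of terms, the covariance of the scaled spot increments converges uniformly to that of fractional Brownian increments. At scaled separation $x$, the latter is $O(\min(1,x^{2H-2}))$.

For Lipschitz functions of two jointly Gaussian vectors, Gaussian interpolation bounds the covariance by a constant times the largest cross-covariance. Uniformly over stretches, the limiting variance of a stretch average is therefore at most

$$\frac CS\int_0^S\min(1,x^{2H-2})\,dx .$$

By Minkowski's inequality, the same bound holds for the whole record, whatever the dependence between stretches. Letting $S\to\infty$ proves (14).

At a nonexceptional phase every component of $\gamma'$ is nonzero. Integration in $y$ therefore gives zero mass to the faces of the boxes in (13). So (14) extends, by approximation from above and below, to their indicators, with the restrictions on phase and lag included. Letting $\alpha\to0$, then $B\to\infty$, then $L\to\infty$ gives the limit $|\Theta|\psi(\eta,w)$. ∎

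### 2.2 Eclipse time variations

The exponent $H$ can be estimated without using $D_2$. Suppose $m$ and $u$ are smooth near a nondegenerate minimum $\theta_0$. To first order, slowly changing spots displace the minimum by

$$-\,u'(\theta_0)\cdot a(t)/m''(\theta_0).$$

The O–C curve then has the same exponent $H$ as the spots. The $1/f^2$ timing spectrum reported for KIC 4909422 in [2] corresponds to $H=1/2$, for which the plateau is

$$D_2=3.$$

The amplitude spectra in [1] have slopes from $-1.0$ to $-1.3$. These correspond to $0.5\le H\le0.8$, and hence to noise-free plateaus between 3 and 2.25.

### 2.3 Time separation of close pairs

A Theiler window is commonly set from the autocorrelation time. For these light curves that is a fraction of an orbit, whereas $\ell$ exceeds $1/r$ orbits.

**Corollary 2.** *Assume the hypotheses of Theorem 1, with $\eta=0$.*

1. *A window $W=o(\ell)$ changes neither the limiting slope nor the limiting prefactor.*
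2. *If $U(\theta)$ has rank $M$ for all $\theta$, the limiting slope tends to $M$ as $w\to\infty$.*
3. *The fraction of counted pairs separated by more than $T/2$ tends to zero in probability.*

**Proof.** Part 1 is the case $w=0$ of Theorem 1, and part 3 follows from (5) and (12).

For part 2, let $\varphi_\theta$ be the density of $U(\theta)\zeta$. The inner integral in (4) equals

$$|x|^{-H(M-1)}\int_{\mathcal K_\theta}\int_{\mathbb R}\varphi_\theta\big(|x|^{-H}z-y\gamma'\big)\,dy\,dz.$$

The double integral is uniformly bounded and has a positive limit as $|x|\to\infty$. Hence $\psi(0,w)\sim c\,w^{1-H(M-1)}$, and (6) tends to $M$. ∎

Part 3 provides a check on any claimed attractor. Take a stationary ergodic source with a continuous flux distribution, and a fixed radius at which its correlation integral is positive and continuous. As $T\to\infty$, every fixed fraction of the record has the same limiting distribution of delay vectors. Close pairs therefore spread uniformly over the square of time pairs, and the fraction in part 3 tends to $1/4$. A well sampled attractor gives $1/4$, while the spot plateau gives 0. This is a numerical form of the space–time separation plot of [8].

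## 3. Main Peak Bicoherence

The strongest spectral peak of an overcontact binary normally lies at twice the orbital frequency. Its half-integer multiples are then the odd orbital harmonics. These are present in a strictly periodic curve whenever the two minima differ, so they do not establish period doubling.

For the bicoherence, divide the record into $S$ consecutive segments of fixed length $\nu$. In [2], $\nu=1024$; no taper is mentioned there, and we use none. If $A_j$ is the discrete Fourier transform of a segment at bin $j$, then

$$b_F(f)=\frac{\big|\sum A_FA_fA^*_{F+f}\big|}{\sum\big|A_FA_fA^*_{F+f}\big|},\tag{15}$$

with sums over segments. We consider bins for which $F$, $f$ and $F+f$ are distinct and lie in $(0,\nu/2)$. The SBF is the fraction of bins $f$ with $b_F(f)>\sqrt{9.2/(2S)}$.

False bicoherence is known for nonstationary signals [14]. Here it arises because a segment does not contain a whole number of orbits.

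**Theorem 3.** *Write $m=\sum_k c_ke^{2\pi ik\theta}$, and fix the coefficients with $|k|\ne1,2$. Exclude finitely many values of $\Delta$ modulo 1. For each remaining irrational $\Delta$ and almost every $(c_1,c_2)\in\mathbb C^2$, under (R), every $b_F(f)$ converges in probability to a positive constant. Hence the SBF tends to one.*

**Proof.** Put $z=e^{2\pi i\Delta}$ and $x_j=e^{-2\pi ij/\nu}$. A segment of $m$ starting at phase $\theta$ has transform

$$A_j(\theta)=\sum_kc_ke^{2\pi ik\theta}\,\frac{1-z^{k\nu}}{1-x_jz^k}.$$

As in Step 1, $\max_n|I_n-m(t_n)|\to0$ in probability. The starting phases of the segments are equidistributed. The numerator and denominator of (15), divided by $S$, therefore tend to $|\mathcal N|$ and $\int|A_FA_fA_{F+f}|\,d\theta$, where

$$\mathcal N=\int_0^1A_FA_fA_{-F-f}\,d\theta .$$

It suffices to show that $\mathcal N\neq0$. This quantity is a polynomial in $c_1,\bar c_1,c_2,\bar c_2$. With $j$ ranging over $F,f,-F-f$, the coefficient of $c_1^2\bar c_2$ is

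$$\frac{(1-z^\nu)^2(1-z^{-2\nu})}{\prod_j(1-x_jz)}\;\sum_j\frac{1-x_jz}{1-x_jz^{-2}} .$$

The prefactor is nonzero for irrational $\Delta$. As a function of $z$ near 0, each summand equals $-z^2/x_j+z^3+O(z^4)$. The sum has $z^3$ coefficient 3, so it is a nonzero rational function and has finitely many zeros.

Away from these zeros, $\mathcal N$ is a nonzero polynomial and vanishes only on a null set of $(c_1,c_2)$. There are finitely many pairs $(F,f)$, and the significance threshold tends to zero. ∎

The proof applies equally to a strictly periodic star with no spots and no noise.

## 4. Correlations between binary parameters and nonlinear measures

In [2], the Spearman correlations with $ff$ are $+0.33$ for $D_2$ and $-0.44$ for the SBF. Noise is known to raise dimension estimates [11,15], and [2] suggests it as one possible cause of both trends. We now prove that it acts in these two directions.

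Put $D=1+1/H$ and $w=0$, and drop $w$ from the notation. Write $D(\eta)$ for the limit in (6), and $D_\theta(\eta)$ for the same expression with $\psi_\theta$ in place of $\psi$. The latter describes centres near phase $\theta$, since the proof of Theorem 1 also applies to centres restricted to an arc.

**Theorem 4.**

1. *At every nonexceptional phase, $D_\theta(\eta)$ is nondecreasing in $\eta$, with limits $D$ as $\eta\to0$ and $M$ as $\eta\to\infty$. The full slope satisfies $D\le D(\eta)\le M$ and has the same limits.*
2. *Suppose the noise-free segment transforms form a stationary ergodic sequence with finite third moments. Add independent white Gaussian noise of fixed size $\sigma>0$. As $S\to\infty$, each $b_F(f)$ converges almost surely. Its limit is either zero for all $\sigma$, or strictly decreasing to zero in $\sigma$. Thus the fraction of limiting values above any fixed threshold is nonincreasing in $\sigma$.*

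Part 2 covers model (1) with spots of finite lifetime, fixed parameters and a uniformly distributed initial phase.

**Proof of part 1.** We use two known results.

* The strong (B)-theorem [16]: if $\Gamma$ is standard Gaussian measure and $E$ is symmetric and convex, then $\Gamma(\operatorname{diag}(e^{t_i})E)$ is log-concave in $(t_i)$.
* Prékopa's theorem [17]: marginals of log-concave functions are log-concave.

Define

$$P(t_1,t_2)=\int_{\mathbb R}\mathbb P\big(y\gamma'+e^{t_1}U\zeta+\sqrt2e^{t_2}\xi\in\mathcal K_\theta\big)\,dy .$$

If $\zeta_0$ is another independent standard normal variable, then

$$P(t_1,t_2)=\lim_{R\to\infty}\sqrt{2\pi}\,R\;\mathbb P\big(R\zeta_0\gamma'+e^{t_1}U\zeta+\sqrt2e^{t_2}\xi\in\mathcal K_\theta\big).$$

Each probability on the right is log-concave in $(t_1,t_2)$, by the (B)-theorem applied to the symmetric convex set

$$\{(\zeta_0,\zeta,\xi):R\zeta_0\gamma'+U\zeta+\sqrt2\xi\in\mathcal K_\theta\}.$$

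So $P$ is log-concave. Substituting $|x|^H=e^{t_1}$ in (4) gives

$$\psi_\theta(e^{t_2})=\frac2H\int e^{t_1/H}P(t_1,t_2)\,dt_1 .$$

By Prékopa's theorem, $\ln\psi_\theta$ is concave in $\ln\eta$. Hence $\psi_\theta(\eta/\lambda)/\psi_\theta(\eta)$ is nondecreasing in $\eta$. By (7) and dominated convergence, this ratio tends to 1 as $\eta\to0$.

For the other limit, rescale $x$ and $y$ in (4) to obtain

$$\eta^{M-D}\psi_\theta(\eta)=\int_{\mathcal K_\theta}p_\theta(z/\eta)\,dz,\qquad p_\theta(z)=\iint\varphi_{\theta,x}(z-y\gamma')\,dy\,dx.$$

Here $\varphi_{\theta,x}$ is the centred normal density with covariance $|x|^{2H}UU^{\mathsf T}+2\,\mathrm{Id}$. Its integral in $y$ is a Gaussian function of the component of $z$ orthogonal to $\gamma'$. It is largest at $z=0$, where it is at most $C(1+|x|)^{-H(M_0-1)}$.

Dominated convergence shows that $\eta^{M-D}\psi_\theta(\eta)$ has a finite positive limit as $\eta\to\infty$. The ratio above therefore tends to $\lambda^{M-D}$, which proves the claims for $D_\theta$.

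The corresponding ratio for $\psi$ is a weighted mean of these ratios, so it lies in $[1,\lambda^{M-D}]$. The bounds used are uniform in $\theta$, so both limits also hold after averaging.

**Proof of part 2.** At the three bins, the noise adds $\sigma\sqrt\nu\,Z_j$, where the $Z_j$ are independent circular complex normal variables. Their means vanish, so the expected triple product does not depend on $\sigma$. The ergodic theorem gives

$$b_F(f)\longrightarrow\frac{|\mathbb E\,A_FA_fA^*_{F+f}|}{\mathbb E\prod_{j\in\{F,f,F+f\}}\mathbb E_Z|A_j+\sigma\sqrt\nu\,Z_j|},$$

where the $A_j$ are noise-free. Each factor in the denominator is an even, convex, unbounded function of $\sigma$. By Jensen's inequality it has a strict minimum at zero. It is therefore strictly increasing for $\sigma>0$, which proves the claim. ∎

## 5. Results and Discussion

We have shown that a linear, spotted binary has a correlation dimension that saturates at $1+1/H$. Generically it also has half-integer spectral peaks and significant bicoherence across the spectrum. These signatures therefore do not establish chaos, separately or together. In this model the slope of the correlation sum measures the roughness of the spot evolution, and its prefactor measures the rate.

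For random walk spots the plateau is 3, with no parameter fitted to $D_2$. The medians in [2] are 3.29 for the full sample and 3.12 for the restricted one. Table 2 of that paper lists four stars with $ff\le0.30$, whose dimensions are 2.98, 3.05, 3.17 and 2.61. Its six stars with $ff\ge0.70$ have dimensions from 3.12 to 4.67.

This pattern is consistent with a plateau near 3 that is raised by noise. If the noise-to-signal ratio increases with $ff$ in the catalogue, Theorem 4 predicts the signs of both reported correlations with no change in the dynamics. We have not tested that premise.

The comparison is indicative rather than a fit. Our results are asymptotic and assume a record without gaps and independent Gaussian spot modes. The algorithm of [11] also averages slopes over a range that may extend beyond (R). We have not derived the multifractal spectrum or the outcome of the surrogate comparison. Model (1) has a periodic mean and lies outside the stationary null hypothesis of those surrogates, so their rejection does not exclude it. Nor do we claim that chaos is absent from these stars.

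The two interpretations can be tested with existing data. If spots produce the plateau, close pairs will be concentrated at time separations of order $\ell$, and the slope will rise once the Theiler window is much longer than $\ell$. If a well sampled attractor produces it, about a quarter of the close pairs will be separated by more than half the record.
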